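# Lockout with Probability One: the Case of an Adversary That Reads the Shared Variable

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized algorithms achieve fair mutual exclusion with a much smaller read-modify-write variable than deterministic algorithms need. Their analyses assume that the adversary cannot see the variable. We show that the saving depends on this assumption, and we determine the size needed without it to within nine values.

Let the variable take $K$ values and let there be at least $K(\lceil\log_2K\rceil+4)$ processes. For every algorithm that guarantees mutual exclusion and progress, we construct a fair adversary that locks out some process with probability one. It sees only the variable and the region changes, and it never lets more than $2K+1$ processes compete at once. The processes may flip coins, run different programs and remember their whole past.

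Hence $m$ competitors drawn from a population of order $m\log m$ need $m/2$ values. A deterministic algorithm of Burns et al. uses $\lfloor m/2\rfloor+9$. When all $n$ processes run the same code and forget their past, as in Rabin's algorithm, any prescribed $n-2K$ of them can be locked out together.

## 1 Introduction

### 1.1 General Considerations

Whether a randomized distributed algorithm is correct can depend on small details of what its adversary knows. Rabin's mutual exclusion algorithm [8] is a standard example. It was designed for an adversary that watches processes move between regions but sees neither the shared variable nor the local states. Saias [9] showed that this adversary can still learn a good deal about the hidden values, and can use what it learns to lock processes out. Kushilevitz and Rabin [5] then repaired the algorithm.

This leaves open whether the attack exposed a weakness of one design or a general obstacle. Could a better algorithm use a small variable and stay fair even when the adversary knows its value? The local states would still be private, and future coin flips would still be unknown. For problems such as consensus, that is enough for randomization to help.

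We prove that it is not enough here. A proof covering all algorithms must overcome two difficulties.

The first is that processes may have unbounded memory. They can notice that a competitor has stayed away and change their behavior in response. An event of positive probability then need not be repeatable, and finite-state arguments such as those of Hart, Sharir and Pnueli [3] do not apply.

The second is that lockout is a property of an infinite fair execution. The victim must take infinitely many steps, and one unlucky coin flip may reveal its presence. To reach probability one, the adversary must also detect its own failures and recover from them.

### 1.2 The Size of the Shared Variable

We write $n$ for the number of processes, $m$ for a bound on the number competing at one time, and $K$ for the number of values of the variable. The distinction between potential and actual competitors is central in [8, 9]. Systems in which the first far outnumber the second are studied by Merritt and Taubenfeld [7].

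For deterministic algorithms, Burns, Jackson, Lynch, Fischer and Peterson [1] proved that avoiding lockout requires $\sqrt{2n}+1/2$ values. They raised this to $n/2$ under the restriction that a process remembers nothing between requests. They also gave a lockout-free algorithm with $\lfloor n/2\rfloor+9$ values.

The randomized algorithm of [5] uses $O(\log^2n)$ values and gives each competitor a chance of order $1/m$ per round. Kushilevitz, Mansour, Rabin and Zuckerman [4] proved that this guarantee requires $\Omega(\log\log n)$ bits. Both results concern an adversary that cannot see the variable. We know of no earlier lower bound growing with $n$ for randomized algorithms that only have to avoid lockout with probability one.

Our main result, Theorem 3.1, concerns an adversary that can read the variable. It implies that, once $n$ is of order $m\log m$, the least number of values satisfies

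$$m/2\ \le\ K\ \le\ \lfloor m/2\rfloor+9 .$$

The lower bound allows coins, distinct programs and unlimited private memory, while the upper bound needs none of them. Below the threshold, lockout occurs with probability one.

The bound is sharp in the number of competitors, but we have not determined the smallest population for which it holds. For general algorithms with $m=n$ we obtain only $K=\Omega(n/\log n)$. For identical processes without memory, Theorem 3.6 removes the logarithm.

The proof starts from a hiding argument of [1], which extends an unpublished one of Cremers and Hibbard (see [6]). Suppose several processes arrive while the critical section is occupied, and together they leave the variable as they found it. Nobody else can notice them. Each of them, run alone, keeps returning to some value. It can therefore take further steps unnoticed whenever the other processes produce that value.

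With memory, the other processes may stop producing it. Our adversary withdraws processes one at a time. After each withdrawal it runs the rest until the set of values they will keep producing is almost certain. These sets shrink. A combinatorial theorem shows that within $O(K\log K)$ withdrawals, some withdrawn processes can be hidden using only values that still recur. Admitting a process only when the variable holds a new value keeps the number of competitors at most $2K+1$ throughout.

Section 2 defines the model and the correctness properties. Section 3 contains the theorems and the construction of the adversary. The combinatorial theorem and the facts we need about martingales are in the appendix (Section 4).

## 2 The Mutual Exclusion Problem

There are $n$ processes and one shared variable with values in a set $V$ of size $K$. Any shared memory with $K$ states is a special case. Each process cycles through the regions $Rem$, $Try$, $Crit$ and $Exit$, starting in $Rem$. In one atomic step a process reads the variable, writes a value and updates its local state. As in [1], a step taken in $Rem$ or $Try$ leads to $Try$ or $Crit$. A step taken in $Crit$ or $Exit$ leads to $Exit$ or $Rem$.

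Process $i$ has a random input $\omega_i$, and these inputs are independent. The value it writes and the region it enters at a step may be any measurable function of $i$, $\omega_i$ and the values it has read so far. The initial value of the variable may be random, independently of the inputs.

### 2.1 Definition of Histories, Contention, and Adversaries

A *history* consists of the initial value and a finite list of steps. Each step records the process, the value written and the region entered. The *view* of process $i$ lists the value read, the value written and the region entered at each of its own steps.

A process outside $Rem$ is *active*. The *contention* is the number of active processes, and a history is *idle* if it ends with contention zero.

A *reading adversary* is a function from histories to processes, naming the process that moves next. Deleting the values from its argument gives the admissible adversary of [9]. An adversary is *fair* if in every execution each active process eventually takes another step. It is *$m$-bounded* if the contention never exceeds $m$.

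A history $\alpha$ is *possible* if it has positive probability under some adversary. We write $\mathbf P_\alpha$ for probability conditioned on $\alpha$.

**Lemma 2.1** Under $\mathbf P_\alpha$ the inputs $\omega_1,\dots,\omega_n$ are independent, and the law of $\omega_i$ depends only on the view of $i$ in $\alpha$.

*Proof:* Fix the initial value and an adversary compatible with $\alpha$. The execution begins with $\alpha$ exactly when every process $i$, fed the values read in its view, responds as its view says. For each $i$ this is a condition on $\omega_i$ alone. ∎

### 2.2 The Progress and No-Lockout Properties

**Definition 2.1** An algorithm is *valid for contention $m$* if the following hold with probability one under every fair $m$-bounded reading adversary.

- *Mutual exclusion.* Two processes are never in $Crit$ together.
- *Progress.* Whenever some process is in $Try$, some process later enters $Crit$. Whenever some process is in $Exit$, some process later enters $Rem$.

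**Definition 2.2** A process is *locked out* if it stays in $Try$ from some point on. An algorithm has the *no-lockout property for contention $m$* if, under every fair $m$-bounded reading adversary, the probability that some process is locked out is zero.

To *drain* the system is to give steps to the active processes in cyclic order, starting nobody new, until the history is idle.

**Lemma 2.2** Let the algorithm be valid for contention $m$. Let $\alpha$ be a possible history in which the contention never exceeds $m$. Then at most one process is in $Crit$ after $\alpha$, and a drain from $\alpha$ ends with probability one.

*Proof:* Consider the adversary that follows $\alpha$ while the history is a proper prefix of $\alpha$. After that it repeatedly drains the system and starts process 1. It is fair and $m$-bounded, and it produces $\alpha$ with positive probability. This gives the first claim.

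A drain contains finitely many region changes. If it never ends, then eventually nobody is in $Crit$, somebody is in $Try$ or $Exit$, and no region changes again. By progress this has probability zero. ∎

We will specify our adversaries on possible histories only. On any other history they repeatedly drain and start process 1, which preserves fairness and the bound on contention.

## 3 Our Results

**Theorem 3.1** Let an algorithm with a $K$-valued variable be valid for contention $2K+1$, and let

$$n\ \ge\ K(\lceil\log_2K\rceil+4).$$

Then there is a fair $(2K+1)$-bounded reading adversary under which, with probability one, some process is locked out.

The consequence for the size of the variable is the following.

**Corollary 3.2** Let $K(m,n)$ be the least number of values used by an $n$-process algorithm that is valid and has the no-lockout property for contention $m$.

1. If $m\ge2$ and $n\ge\frac m2(\lceil\log_2m\rceil+3)$, then $m/2\le K(m,n)\le\lfloor m/2\rfloor+9$.
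2. For every $n$, we have $K(n,n)>n/(\lceil\log_2n\rceil+4)$.

*Proof:* If $K<m/2$, then $2K+1\le m$ and $\lceil\log_2K\rceil\le\lceil\log_2m\rceil-1$. So Theorem 3.1 applies and gives the lower bound in part 1. It also applies if $K\le n/(\lceil\log_2n\rceil+4)$, which gives part 2.

For the upper bound we use the $m$-process algorithm of [1]. It is deterministic, uses $\lfloor m/2\rfloor+9$ values, and guarantees mutual exclusion, progress and no lockout in all fair executions. Its processes run identical code and keep nothing between requests.

Let all $n$ processes run this code. In an $m$-bounded execution, give each process that leaves $Rem$ a name in $\{1,\dots,m\}$ not currently in use. This turns a fair execution into a fair execution of the $m$-process system, so the three properties carry over. ∎

The lower bound applies to any adversary that knows more than a reading adversary, and the upper bound holds against every scheduler. So part 1 also holds for the adversary that sees all local states and all past coin flips.

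We now prepare the proof of Theorem 3.1. Assume that the algorithm is valid for contention $2K+1$, and put

$$\varepsilon=\frac1{8nK}.$$

We first describe the schedules from which the adversary is built.

**Definition 3.1** Let $S$ be a nonempty set of processes. An *$S$-episode* starts at an idle history and has three parts.

1. A process $p\in S$ takes steps alone until it is in $Crit$.
2. In the *open part*, $p$ takes no step. Any other active process may be given a step. A process of $S$ that is in $Rem$ may be started only when the current value is *new*, meaning that the variable has not held it earlier in this open part. The open part may be ended at any moment, including its first.
3. The system is drained.

A value is *shown* whenever the variable holds it during an open part. An *$S$-plan* is a rule, depending only on the history, for running $S$-episodes one after another.

At most $K$ processes are started in an open part, so a plan keeps the contention at most $K+1$. By Lemma 2.2, parts 1 and 3 end with probability one. A plan with no infinite open part is fair.

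For an idle history $\alpha$, let $\pi_S(\alpha,v)$ be the supremum, over all $S$-plans from $\alpha$, of the probability that $v$ is shown.

**Definition 3.2** Let $R\subseteq V$ be nonempty. The set $S$ is *settled on $R$* at the idle history $\beta$ if both of the following hold.

- **(S1)** $\pi_S(\beta,v)\le\varepsilon$ for every $v\notin R$.
- **(S2)** Some $S$-plan from $\beta$, with probability at least $1-\varepsilon$, shows each value of $R$ in infinitely many episodes.

Thus the processes of $S$ can be made to keep showing every value in $R$, and can hardly be made to show any other. The next lemma says that this state can always be reached.

**Lemma 3.3** From every possible idle history there is an $S$-plan with the following properties. It has no infinite open part and runs at least one episode. With probability one it stops at a history $\beta$ and names a set $R$ such that $S$ is settled on $R$ at $\beta$.

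*Proof:* Let $w_1,w_2,\dots$ list $V$ cyclically, and let $\alpha_0$ be the given history. We run an infinite sequence of phases.

Phase $j$ starts at the idle history $\alpha_{j-1}$. It follows a plan that shows $w_j$ with probability at least $\frac12\pi_S(\alpha_{j-1},w_j)$. We can choose this plan to run at least one episode, to have no infinite open part, and to stop with probability one. Indeed, take a nearly optimal plan and, after a sufficiently large fixed number of steps, finish its current episode without prolonging the open part. Let $\alpha_j$ be the idle history at which phase $j$ ends.

Let $Z$ be the random set of values shown in infinitely many phases. It is nonempty, because every episode shows a value.

Fix $v$ and put $X_j=\pi_S(\alpha_j,v)$. One plan available from $\alpha_{j-1}$ is to run phase $j$ and then a nearly optimal plan from $\alpha_j$. Hence

$$\mathbf E[X_j\mid\alpha_{j-1}]\le X_{j-1}.$$

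By Fact 4.2(a), $X_j$ converges with probability one. If its limit is positive, then the conditional probabilities of showing $v$ in the phases with $w_j=v$ have infinite sum. Fact 4.2(b) then gives $v\in Z$. So, with probability one, $\pi_S(\alpha_j,v)\to0$ for every $v\notin Z$.

By Fact 4.2(c), $\mathbf P[Z=R\mid\alpha_j]\to1$ almost surely on the event $\{Z=R\}$, for each $R$. Therefore, with probability one, there are $j\ge1$ and $R$ such that

$$\pi_S(\alpha_j,v)\le\varepsilon\ \text{ for all }v\notin R,\qquad \mathbf P[Z=R\mid\alpha_j]\ge1-\varepsilon .$$

These inequalities are conditions on $\alpha_j$ and $R$. Stop at the first $j\ge1$ for which some $R$ satisfies them. The first inequality is (S1), and the remaining phases form the plan required in (S2). ∎

We next describe how a process in $Rem$ would act on the variable.

**Definition 3.3** Let $q$ be in $Rem$ after the possible history $\alpha$. The *solo run of $q$ from $u$* is the infinite sequence of values that $q$ would write if the variable were set to $u$ and only $q$ took steps. With probabilities taken under $\mathbf P_\alpha$, we say that:

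- $q$ *keeps $u$ in $R$* if, with probability at least $1/2$, all terms of this run lie in $R$;
- $q$ *takes $u$ to $z$* if, with probability at least $1/(2K)$, the value $z$ occurs infinitely often in this run.

If $q$ keeps $u$ in $R$, then it takes $u$ to some $z\in R$. By Lemma 2.1, neither relation changes as long as $q$ takes no step.

The following lemma is the probabilistic form of the hiding argument of [1].

**Lemma 3.4** Let $S$ be settled on $R$ at $\beta$. Let $v_0,\dots,v_k\in R$, with $k\ge1$ and $v_k=v_0$. Let $q_1,\dots,q_k$ be distinct processes outside $S$ such that $q_j$ takes $v_{j-1}$ to $v_j$ for each $j$. Assume validity for contention $K+k+1$.

Then the adversary can continue from $\beta$ fairly, with contention at most $K+k+1$, so that:

- with probability at least $\frac14(2K)^{-k}$, it continues forever and all the $q_j$ are locked out;
- otherwise, almost surely, it stops at an idle history.

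*Proof:* Let $\Pi$ be the plan of (S2). We run $\Pi$ with pauses in which the $q_j$ move, and we delete their steps from the history given to $\Pi$. The schedule is divided into tasks.

*Task 0.* Run $\Pi$ until it shows $v_0$, and pause it. For $j=1,\dots,k$ in order, run $q_j$ alone until it writes $v_j$. The variable now holds $v_0$ again.

*Task $r\ge1$.* Run $\Pi$ until it completes an episode. Then, for $j=1,\dots,k$ in order, run $\Pi$ until it shows $v_j$, pause it, and run $q_j$ alone until it writes $v_j$ once more.

A completed pause leaves the variable unchanged, so the processes of $S$ read exactly what they would read under $\Pi$ alone. Process $q_j$ starts at $v_{j-1}$ and always resumes at the value it last wrote. So it performs its solo run from $v_{j-1}$.

Consequently every task is completed if the following $k+1$ events occur. The first is that $\Pi$, run alone, shows each value of $R$ in infinitely many episodes. The others are that $v_j$ occurs infinitely often in the solo run of $q_j$ from $v_{j-1}$, for $j=1,\dots,k$.

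These events depend on the inputs of disjoint sets of processes. By Lemma 2.1 they are independent, so all tasks are completed with probability at least

$$c=\tfrac12(2K)^{-k}.$$

To detect failure we impose deadlines. Let $\tau_r\le\infty$ be the number of steps after $\beta$ at which task $r$ is completed. Choose an integer $L_r$ with

$$\mathbf P_\beta[L_r<\tau_r<\infty]\le c\,2^{-r-2}.$$

If task $r$ is unfinished after $L_r$ steps, the adversary drains all active processes, including the $q_j$, and stops. The drain is fair and ends with probability one.

All deadlines are met with probability at least $c/2$. In that case the schedule is fair: each task $r\ge1$ gives a step to every $q_j$ and contains a moment at which all of $S$ is in $Rem$. The $q_j$ move only while a process of $S$ is in $Crit$. By mutual exclusion they almost surely never enter $Crit$, so they are locked out.

At most $K+1$ processes of $S$ are active at once, which gives the bound on contention. ∎

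It remains to find processes that satisfy the hypothesis of Lemma 3.4. We show that a process withdrawn from a settled set respects the values on which that set was settled.

**Lemma 3.5** Let $S$ be settled on $R$ at $\beta$. Let $q\in S$, and suppose that $S'=S\setminus\{q\}$ is nonempty. Run the plan of Lemma 3.3 for $S'$ from $\beta$, and let $R'$ be the set it names. With probability at least $1-1/(2n)$, we have $R'\subseteq R$ and $q$ keeps every $u\in R'$ in $R$.

*Proof:* Call $u$ *bad* if $u\notin R$ or if $q$ does not keep $u$ in $R$. The bad values are determined at $\beta$. Let $\eta$ be the probability that $R'$ contains one.

Run the plan that settles $S'$, followed by the plan that (S2) gives for $S'$ and $R'$. Together they show a bad value with probability at least $(1-\varepsilon)\eta\ge\eta/2$.

Modify this combined plan at the first moment at which it shows a bad value $u$. If $u\in R$, start $q$ and run it alone from then on. The result is an $S$-plan, because $q$ is in $Rem$ and $u$ is new at that moment. By Lemma 2.1, the conditional probability that $q$ then writes a value outside $R$ exceeds $1/2$. If instead $u\notin R$, a value outside $R$ has already been shown.

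So the modified plan shows a value outside $R$ with probability at least $\eta/4$. By (S1), this probability is at most $K\varepsilon$. Hence $\eta\le4K\varepsilon=1/(2n)$. ∎

*Proof of Theorem 3.1:* The adversary makes a sequence of *attempts*, each starting at an idle history. Put $S_t=\{t+1,\dots,n\}$.

An attempt begins by settling $S_0$ on a set $R_0$, using Lemma 3.3. It then goes through stages $t=1,\dots,n-1$. Stage $t$ settles $S_t$ on a set $R_t$. Thus process $t$ takes no step in stage $t$ or in any later stage.

Call stage $t$ *sound* if $R_t\subseteq R_{t-1}$ and process $t$ keeps every $u\in R_t$ in $R_{t-1}$. This is a condition on the history. If it fails, the attempt ends. If it holds, choose a map

$$g_t:R_t\to R_{t-1}$$

such that process $t$ takes each $u\in R_t$ to $g_t(u)$.

After each sound stage $T$, the adversary checks for a cycle at time $T$ in the sense of Definition 4.1. Such a cycle consists of $k\le K$ values of $R_T$, joined by the maps of $k$ distinct processes in $\{1,\dots,T\}$. These processes lie outside $S_T$ and have not moved since their maps were determined. So Lemma 3.4 applies with $S=S_T$, and the adversary follows that lemma. If the schedule of the lemma stops, the attempt ends.

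Suppose that stages $1,\dots,n-1$ were all sound and produced no cycle. Theorem 4.1 would give

$$n-1\le K(\lceil\log_2K\rceil+4)-2,$$

contrary to our hypothesis. So an attempt reaches Lemma 3.4 unless it meets an unsound stage. By Lemma 3.5, the probability of meeting one is less than $1/2$.

Hence, whatever happened before it, an attempt locks out a process with probability at least $\frac18(2K)^{-K}$. Otherwise it almost surely ends at an idle history, and the next attempt begins. With probability one, some attempt succeeds.

The contention is at most $K+1$ during the stages and at most $K+k+1\le2K+1$ afterwards. Each attempt is fair, and an execution with infinitely many attempts is idle infinitely often. So the adversary is fair. ∎

In Theorem 3.1 the victim cannot be prescribed, since an algorithm may reserve part of the variable for a favored process. For identical processes without memory it can be, and a population of $2K+1$ is enough.

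**Theorem 3.6** Suppose that all processes run the same code, flip fresh coins at each step, and have a single local state in $Rem$. Suppose that the algorithm is valid for contention $n$. For every nonempty set $X$ of at most $n-2K$ processes, there is a fair reading adversary that, with probability one, locks out all of $X$.

*Proof:* Fix a set $S$ of $K+1$ processes disjoint from $X$. An attempt settles $S$ on a set $R$. By hypothesis, the law of the solo run from $u$ is the same for every process in $Rem$ and after every history.

We claim that every $u\in R$ is kept in $R$. Suppose that some $u$ is not. Follow the plan of (S2) until $u$ is first shown, which happens with probability at least $1-\varepsilon$. At that moment $u$ is new. Earlier starts in the same open part occurred at distinct values other than $u$, so at most $K$ processes are active. Start a remaining process of $S$ and run it alone. This shows a value outside $R$ with probability greater than $(1-\varepsilon)/2>K\varepsilon$, contradicting (S1).

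There is therefore a map $g:R\to R$ such that every process in $Rem$ takes $u$ to $g(u)$. It has a cycle of some length $\ell\le K$.

At least $|X|+K-1$ processes lie outside $S$. So we can enlarge $X$, avoiding $S$, to a set whose size $k$ is a multiple of $\ell$. Going around the cycle $k/\ell$ times gives the values $v_0,\dots,v_k$ required by Lemma 3.4.

Each attempt thus locks out all of $X$ with probability at least $\frac14(2K)^{-n}$, and otherwise almost surely ends at an idle history. As before, some attempt succeeds with probability one. ∎

Rabin's algorithm clears its local variables on exit and has $K=O(\log n)$. A reading adversary can therefore lock out all but $O(\log n)$ of its processes at once.

We close with two observations. First, if the region changes of an algorithm determine the value of its variable, then the adversary of [9] is already a reading adversary. Our theorems then apply to it, whatever the design of the algorithm. Some uncertainty about the variable is necessary for any algorithm that goes below the threshold.

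Second, the logarithm in the population size enters only through Theorem 4.1. We do not know whether it can be removed for algorithms with memory. We also give no bound on the time that passes before the successful attempt begins.

## 4 Appendix

Theorem 4.1 is used in the proof of Theorem 3.1, and Fact 4.2 in the proof of Lemma 3.3.

Let $V\supseteq R_0\supseteq R_1\supseteq\dots\supseteq R_N$ be nonempty sets, with $|V|=K$. For $t=1,\dots,N$, let $g_t:R_t\to R_{t-1}$ be any map.

**Definition 4.1** A *cycle at time $T$* consists of distinct values $v_1,\dots,v_k\in R_T$ and distinct indices $t_1,\dots,t_k\le T$, with $k\ge1$. They must satisfy $g_{t_j}(v_{j-1})=v_j$ for all $j$, where $v_0=v_k$.

**Theorem 4.1** If there is no cycle at any time $T\le N$, then $N\le K(\lceil\log_2K\rceil+4)-2$.

*Proof:* We create one directed edge at each time $t=1,\dots,N$ and then count the edges. The count charges them to a balanced tree of time intervals, a device familiar from offline dynamic graph algorithms.

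Fix $s\in R_N$. An edge created before time $t$ is *live at $t$* if both its ends lie in $R_t$. At time $t$, start from $s$ and follow live edges. No value can repeat, since a repetition would give a cycle at time $t$. We therefore trace a simple path $P_t$ that ends at a value $u_t\in R_t$ with no live outgoing edge. Create the edge $u_t\to g_t(u_t)$, and call it *edge $t$*.

An edge that has stopped being live never becomes live again. So each value has at most one live outgoing edge at any time, and $P_t$ is uniquely determined.

There are at most $K-1$ times $t$ at which $g_t(u_t)\notin R_t$, since $R_t\ne R_{t-1}$ at each of them. We set those edges aside.

Divide the times $1,\dots,N$ into *epochs*, the maximal intervals on which $R_t$ is constant. There are at most $K$ epochs. Make them, in order, the leaves of a binary tree with depth at most $\lceil\log_2K\rceil$ and at most $2K-1$ nodes. We identify each node with the interval of epochs below it.

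The *last epoch* of a value in $R_1$ is the last one during which it belongs to $R_t$. For a node $I$, let $D(I)$ be the set of values whose last epoch lies in $I$.

Assign each remaining edge to the lowest node that contains both the epoch of its creation and the last epoch of its head. The assignment has the following property.

(∗) If edges $t<t'$ are assigned to $I$, then the head of edge $t$ lies in $D(I)\cap R_{t'}$.

If $I$ is a leaf, this holds because $t$ and $t'$ are in the same epoch. Otherwise both edges are created in the left child of $I$, and the last epochs of their heads lie in the right child.

We claim that at most $|D(I)|+1$ edges are assigned to $I$. For each such edge $t$, let $x_t$ be the last value on $P_t$ that belongs to $D(I)$. Put $x_t=\bot$ if there is none. It suffices to show that the $x_t$ are distinct.

Suppose that $t<t'$ and $x_t=x_{t'}=x$. Let $Q$ be the part of $P_t$ from $x$ to its end, or all of $P_t$ if $x=\bot$.

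Every value of $Q$ other than $x$ belongs to $R_t$ but not to $D(I)$. Its last epoch therefore comes after $I$, so it belongs to $R_{t'}$. If $x\ne\bot$, then $x$ also belongs to $R_{t'}$, because it lies on $P_{t'}$. Hence all edges of $Q$ are live at $t'$. By (∗), edge $t$ is live at $t'$ too.

The path $P_{t'}$ passes through the first value of $Q$. It must then follow $Q$ and edge $t$, and so it reaches a further value of $D(I)$. This contradicts the definition of $x_{t'}$ and proves the claim.

Each value belongs to $D(I)$ for at most $\lceil\log_2K\rceil+1$ nodes $I$. Summing over the nodes and adding the edges set aside, we obtain

$$N\ \le\ K(\lceil\log_2K\rceil+1)+(2K-1)+(K-1)\ =\ K(\lceil\log_2K\rceil+4)-2 .$$

∎

**Fact 4.2** (Doob and Lévy; see [2, Chapters 11, 12 and 14].) Let $(\mathcal F_j)$ be a filtration.

(a) A bounded supermartingale converges almost surely.

(b) Let $A_j\in\mathcal F_j$ for each $j$. Almost surely on the event $\{\sum_j\mathbf P[A_j\mid\mathcal F_{j-1}]=\infty\}$, infinitely many of the $A_j$ occur.

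(c) If $A$ belongs to the $\sigma$-field generated by all the $\mathcal F_j$, then $\mathbf P[A\mid\mathcal F_j]$ converges almost surely to the indicator of $A$.
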